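\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Route-Length Tail in Invariant Spatial Tree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an invariant tree network over rate-$1$ Poisson points in the plane, how small can the chance be that two points within distance $r$ have a route longer than $t$?
Aldous (2021) gave a lower bound $\beta r/t$ for $r\ge r_0$, with unspecified constants.
We find the exact range of $r$ and the exact asymptotic constant.
Above the critical distance $r_c$ of continuum percolation the optimum is asymptotic to $\beta(r)r/t$, where $\beta(r)$ is a normalized max-flow constant that increases to $4/(3\pi)$.
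At $r_c$ the optimum has order $t^{-2}$, and below $r_c$ it is exponentially small.
Infinite mean route length is unavoidable if and only if $r>r_c$.
\end{abstract}

\section{Introduction}
A road network without circuits must send some travellers between nearby cities on long detours.
For spanning trees of a finite grid this was quantified by Alon, Karp, Peleg and West \cite{AKPW}.
For invariant spanning trees of $\Ints^2$, Benjamini, Lyons, Peres and Schramm \cite{BLPS} showed that the route between neighbors has length at least $i$ with probability at least $1/(8i)$.
Kravaris and Recke \cite{KR} have recently studied such questions on other amenable groups.
We consider the continuum model of Aldous \cite{aldous}.

The cities form a rate-$1$ Poisson process $\Pi$ in the plane.
A {\em tree-network} is a connected union of line segments that contains $\Pi$ and has no circuits; Steiner points are allowed.
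It is {\em invariant} if its joint law with $\Pi$ is invariant under Euclidean isometries.
Write $D_r$ for the route length between a typical pair of Poisson points at distance at most $r$.

\begin{Theorem}[\cite{aldous}]\label{T:old}
For some $r_0<\infty$ and $\beta>0$, every invariant tree-network satisfies
$\Pr(D_r>t)\ge \beta r/t$ whenever $t\ge r\ge r_0$.
Hence $\Ex D_r=\infty$ for $r\ge r_0$.
\end{Theorem}

The best possible statement of this kind is a description of
\[ p_r(t):=\inf \Pr(D_r>t), \]
where the infimum is over all invariant tree-networks.
The answer involves the Gilbert graph $G_r$, in which Poisson points at distance at most $r$ are adjacent.
We draw its edges as segments and call them {\em links}, to distinguish them from the edges of the tree.
Let $r_c$ be the critical value of $r$ for $G_r$ to have an infinite component; numerically $r_c\approx1.2$.

Let $\Phi(a,b)$ be the largest number of link-disjoint paths in $G_r$ that stay in $\{0<x_1<a\}$ and go from $\{x_2\le0\}$ to $\{x_2\ge b\}$.
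Its mean is superadditive in $a$ and non-increasing in $b$, so we may define
\[
\tau_b(r):=\lim_{a\to\infty}\frac{\Ex\Phi(a,b)}{a},\qquad
\tau(r):=\lim_{b\to\infty}\tau_b(r),\qquad
\beta(r):=\frac{2\tau(r)}{\pi r^3}.
\]
Thus $\tau(r)$ is the {\em flow constant} of $G_r$; for its lattice counterpart see \cite{GK,CC,CT}.
Counting the links that cross a line gives $\tau_0(r)=\frac23r^3$.
Throughout, $c$ and $C$ are positive constants that depend only on $r$.

\begin{Theorem}\label{T:main}
\begin{enumerate}
\item[(a)] If $r>r_c$, then $\beta(r)>0$ and
\[ p_r(t)\sim\beta(r)\,\frac rt\qquad\text{as }t\to\infty. \]
\item[(b)] If $r=r_c$, then $ct^{-2}\le p_r(t)\le Ct^{-2}$ for large $t$.
\item[(c)] If $0<r<r_c$, then $e^{-Ct}\le p_r(t)\le e^{-ct}$ for large $t$.
\item[(d)] For each $s$, the function $r\mapsto p_r(sr)$ is non-decreasing.
Moreover $\beta(r)\uparrow 4/(3\pi)$ as $r\uparrow\infty$, and
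\[ p_r(t)\sim\frac{4}{3\pi}\,\frac rt \]
when $r$ and $t/r$ both tend to infinity, at any rates.
\end{enumerate}
\end{Theorem}

The networks giving these upper bounds depend on $t$.
To decide when the mean can be finite we need one network that works on all scales.

\begin{Theorem}\label{T:mean}
Theorem \ref{T:old} holds for every $r_0>r_c$, with $\beta$ depending on $r_0$.
On the other hand, there is an invariant tree-network with $\Pr(D_{r_c}>t)=O(t^{-4/3})$.
Consequently
\[ \Ex D_r=\infty\text{ in every invariant tree-network}\iff r>r_c. \]
\end{Theorem}

It is noted in \cite{aldous} that the minimum spanning tree has finite mean route length at small distances, and that argument extends to all $r<r_c$.
So the point of our construction is the critical case.

The upper bounds in Theorem \ref{T:main} come from combs: parallel trunks about $t$ apart, with the cities shared between neighboring trunks along minimal cuts of $G_r$.
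The main task is to show that no tree does better.
In place of the centroid argument of \cite{aldous} we start from a topological fact: a cycle of links surrounding a disc of radius about $t/2$ contains a link whose ends have a long route.
(Obstructions of this type to embedding cycles in trees go back to \cite{RR}.)
Counting disjoint cycles then gives the right order, but not the right constant.
For the constant, we delete the links with long routes and define a function $u$ that measures how strongly one remaining component dominates locally.
Stationary flows bound the gradient of $u$ by the density of deleted links.
The topological fact and Bonnesen's inequality bound the gradient from below.

Section \ref{sec:proofs} contains the proofs.
Section \ref{sec:rem} gives the exact lattice analog and some remaining questions.

\section{Proofs}\label{sec:proofs}
Given a tree-network and $t$, call a link {\em long} if the route between its ends has length greater than $t$, and {\em short} otherwise.
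Let $\lambda$ be the mean number of long links per unit area.
There are $\pi r^2/2$ links per unit area, so the precise definition of the law of $D_r$ is
\begin{equation}\label{lambda}
\Pr(D_r>t)=\frac{2\lambda}{\pi r^2}.
\end{equation}

\subsection{Technical lemmas}

\begin{Lemma}\label{L:wind}
A closed walk of short links that stays at distance more than $(t+r)/2$ from a point $z$ has winding number zero about $z$.
\end{Lemma}
\begin{proof}
A short link and the route between its ends form a loop of length at most $t+r$.
This loop lies in the disc of radius $(t+r)/2$ about an end of the link, and the disc misses $z$.
So replacing each link by its route does not change the winding number.
The result is a closed path in a finite tree that misses $z$, and it is contractible in that tree.
\end{proof}

For a closed square $q$, let $3q$ be the open concentric square with three times the side.
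A {\em ring} of $q$ is a closed walk in $G_r$ that lies in $3q\setminus q$ and has nonzero winding number about $q$.
Two squares of a grid {\em touch} if they share a side or a corner.
We use two facts.
\begin{enumerate}
\item[(R1)] If two links meet, then they share an end, or some link joins an end of one to an end of the other.
\item[(R2)] Rings of touching squares meet.
\end{enumerate}
For (R1), each link has an end within $r/2$ of the meeting point.
For (R2), suppose rings $\gamma,\gamma'$ of $q,q'$ were disjoint.
Both separate $q\cap q'$ from infinity, so one of them, say $\gamma$, lies in a bounded component of the complement of the other.
Then $q\subset\operatorname{conv}\gamma\subset\operatorname{conv}\gamma'\subset3q'$, which is false.

\begin{Lemma}\label{L:rings}
Let $q$ have side $\ell$, and let $\ell\to\infty$.
\begin{enumerate}
\item[(a)] If $r>r_c$, then with probability tending to $1$ the square $q$ has at least $c\ell$ vertex-disjoint rings.
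\item[(b)] If $r=r_c$, then $q$ has a ring with probability at least $c$. Also, an annulus with radii $\ell$ and $2\ell$ is crossed by a path of $G_r$ with probability at most $1-c$.
\item[(c)] For every $r>0$, the square $q$ has a ring with probability at least $e^{-C\ell}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider the union of the discs of radius $r/2$ about the Poisson points.
It contains every link, and every curve in it can be followed within distance $r$ by a walk in $G_r$.
By \cite[Theorem 1.1]{ATT}, the probability that it crosses a large rectangle of any fixed shape tends to $1$ if $r>r_c$, and stays away from $0$ and $1$ if $r=r_c$.
With the FKG inequality this gives (b).
It also shows that for $r>r_c$ the probability of at least one ring tends to $1$.

For (a), take a grid of squares of large fixed side, and call a square open if it has a ring.
This is a finitely dependent site percolation of density near $1$.
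Consider self-avoiding chains of touching squares that cross the middle third of the annulus $3q\setminus q$.
By the Peierls estimate, with probability tending to $1$ every such chain has at least half its squares open.
By planar duality there are then at least $c\ell$ disjoint nested circuits of open squares around that annulus.
By (R1) and (R2), the small rings along each circuit can be joined into a ring of $q$.
If we keep every third circuit, the resulting rings are vertex-disjoint.

For (c), ask for a Poisson point in each box of a circuit of $O(\ell)$ boxes of side $r/3$.
\end{proof}

A {\em flow} is a function $\phi(y,y')=-\phi(y',y)$ on oriented links, with $|\phi|\le1$ and $\sum_{y'}\phi(y,y')=0$ for every $y\in\Pi$.
Its {\em current} at $y$ is the vector
\[ J(y):=\tfrac12\sum_{y'}\phi(y,y')(y'-y). \]

\begin{Lemma}\label{L:flow}
For each unit vector $\theta$ there is a flow, which is a translation-equivariant function of $\Pi$, such that for squares $q$ of side $\ell\to\infty$,
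\[ \ell^{-2}\sum_{y\in\Pi\cap q}J(y)\to\tau(r)\theta\quad\text{in }L^1. \]
\end{Lemma}
\begin{proof}
Given $b$, choose $a$ with $\Ex\Phi(a,b)/a\ge\tau-1/b$.
Select measurably $\Phi(a,b)$ link-disjoint paths as in the definition, trimmed so that their inner vertices have heights in $(0,b)$.
They lie in $S=[0,a]\times[-r,b+r]$.
Sending one unit along each path gives an antisymmetric function $\phi^0$ with $|\phi^0|\le1$, whose total vertical current is at least $b\Phi(a,b)$.

Let $\phi^x$ be the same construction for $S+x$, and put $\phi_b=|S|^{-1}\int\phi^x\,dx$.
This function is equivariant and antisymmetric, and $|\phi_b|\le1$.
Its divergence at $y$ is at most $2r\deg(y)/b$ in absolute value, because the paths end in a part of $S$ of area $2ra$.
Its mean vertical current per unit area is at least $(\tau-1/b)\,b/(b+2r)$.

Equivariant functions on oriented links can be viewed as functions on the Palm space of an oriented link, which has finite measure.
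By weak compactness in $L^2$ and Mazur's lemma, convex combinations of the $\phi_b$ with $b\to\infty$ converge almost everywhere.
The limit is an equivariant flow whose mean current per unit area has norm at least $\tau$.
Multiply it by a constant at most $1$ and rotate the construction, to make the mean current $\tau\theta$.
Now apply the mean ergodic theorem.
\end{proof}

The next lemma is Cheeger's coarea argument, in the form used by Osserman \cite{O77}.

\begin{Lemma}\label{L:cheeger}
Let $u:\Reals^2\to[0,1]$ be Lipschitz, and suppose that no Jordan curve in $\{u>0\}$ encloses a disc of radius $R$. Then
\[ \int_{[0,n]^2}u\le R\int_{[-1,n+1]^2}|\nabla u|+4R(n+1). \]
\end{Lemma}
\begin{proof}
After multiplying $u$ by $(1-\operatorname{dist}(\cdot,[0,n]^2))^+$, it suffices to prove $\int u\le R\int|\nabla u|$ for compactly supported $u$.
We may assume $u$ smooth: mollify $(u-\delta)^+$ finely enough that its support stays in $\{u>0\}$, and let $\delta\downarrow0$.

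Bonnesen's inequality \cite{O79} states that a rectifiable Jordan curve of length $P$, enclosing a region of area $A$ and inradius $\rho$, satisfies $\rho P\ge A+\pi\rho^2$; convexity is not required.
For almost every $s>0$, the set $\{u=s\}$ is a finite union of smooth Jordan curves whose interiors cover $\{u>s\}$.
Each interior has inradius at most $R$.
So the area of $\{u>s\}$ is at most $R$ times the length of $\{u=s\}$.
Integrate over $s$ and use the coarea formula.
\end{proof}

The last two lemmas estimate maximal flows at criticality and for large $r$.

\begin{Lemma}\label{L:crit}
If $r=r_c$, then $\Ex\Phi(a,b)\le Ca/b$ for all large $b$ and all $a\ge b$.
\end{Lemma}
\begin{proof}
Partition the plane into boxes of side $r/2$, and let $N_q$ be the number of Poisson points in box $q$. These points are pairwise linked.
Let $\mathcal B$ be the graph on the boxes meeting $[0,a]\times[-r,b+r]$, in which two boxes are adjacent when a link joins them.
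Consider paths in $\mathcal B$ from a box meeting $\{x_2\le0\}$ to a box meeting $\{x_2\ge b\}$.
Choose, as a function of $\mathcal B$, a smallest set $S$ of boxes that meets all these paths.

By Menger's theorem there are $|S|$ disjoint such paths, and they give $|S|$ vertex-disjoint paths in $G_r$.
Each crosses one of $O(a/b)$ fixed annuli with radii $b/6$ and $b/3$, centered on the line $x_2=b/2$.
By Lemma \ref{L:rings}(b) and the BK inequality for Poisson processes \cite{vdB}, a given annulus has $k$ disjoint crossings with probability at most $(1-c)^k$.
So $\Ex|S|\le Ca/b$.

Every path counted by $\Phi(a,b)$ uses a link with an end in a box of $S$. Hence
\[ \Phi(a,b)\le\sum_{q\in S}\ \sum_{q':\,\operatorname{dist}(q,q')\le r}N_qN_{q'}. \]
The inner sum has a fixed number $m$ of terms, so it remains to show that $\Ex(N_q^2\mid\mathcal B)\le C$.
One point of $q$ suffices to witness each adjacency of $q$.
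So when $N_q=n$, there are at least $n-m$ points of $q$ whose individual deletion leaves $\mathcal B$ unchanged.
The Mecke formula now gives, for every graph $B$,
\[ (n-m)\Pr(N_q=n,\ \mathcal B=B)\le|q|\,\Pr(N_q=n-1,\ \mathcal B=B). \]
Therefore $\Pr(N_q=n\mid\mathcal B)\le|q|^{n-m}/(n-m)!$ for $n\ge m$, which is enough.
\end{proof}

\begin{Lemma}\label{L:dense}
$\tau(r)/r^3\to2/3$ as $r\to\infty$.
\end{Lemma}
\begin{proof}
Since $\tau\le\tau_0$, we need only a lower bound.
Fix a large $M$ and a small $\eps>0$.
Partition the plane into boxes of side $s=r/M$, indexed by $\Ints^2$.
Call a box full if it has at least $k=\lfloor(1-\eps)s^2\rfloor$ Poisson points. This has probability tending to $1$ as $r\to\infty$.

Let $V=\{v\in\Ints^2:v_1>0,\ v_2\ge0,\ |v|\le M-2\}$, and write $v^\perp=(-v_2,v_1)$.
For each $v\in V$, the steps $\pm v,\pm v^\perp$ split $\Ints^2$ into $|v|^2$ copies of the square lattice.
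All these lattices, over all $v\in V$, are edge-disjoint.
Call a lattice edge open if both its boxes are full.
A self-avoiding open path yields $k^2$ link-disjoint paths in $G_r$: for $i,j\le k$, use the $i$th and the $j$th point of the boxes alternately.

Fix $r$, $b$ and one of the lattices, restricted to the boxes inside $\{0<x_1<a\}$, and let $a\to\infty$.
Color its boxes in two colors, so that those below height $0$ have the first color and those above height $b$ the second.
The bichromatic edges include those crossed by a self-avoiding dual path from within $O(1)$ of $(0,0)$ to within $O(1)$ of $(a,0)$.
Since $(|v|^2,0)=v_1v-v_2v^\perp$, this path has at least
\[ \frac{a(v_1+v_2)}{s|v|^2}-O(1) \]
steps.
Suppose $r$ is large, depending only on $M$ and $\eps$.
The Peierls estimate then shows that, with probability tending to $1$, every such dual path crosses open edges in at least a proportion $1-\eps$ of its steps.
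Apply Menger's theorem in each lattice and add, to get
\[ \tau_b(r)\ge(1-\eps)\frac{k^2}{s}\sum_{v\in V}(v_1+v_2)\qquad\text{for every }b. \]
The sum is asymptotic to $\frac23M^3$. Let $b\to\infty$, then $r\to\infty$, and finally $M\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\paragraph{Combs.}
By Menger's theorem, the Poisson points in $\{0<x_1<a\}$ can be colored {\em lower} or {\em upper} so that those with $x_2\le0$ are lower, those with $x_2\ge b$ are upper, and exactly $\Phi(a,b)$ links are bichromatic.
Call this a {\em minimal coloring} for the rectangle $[0,a]\times[0,b]$.

Suppose $t\ge2b+3r$, and put $w=t-b-r$.
Take a grid of cells of width $a$ and height $w$, placed by a uniformly random isometry independent of $\Pi$.
In each cell use a minimal coloring for the central $a\times b$ rectangle.
Join each Poisson point by a vertical segment, its {\em tooth}, to the bottom or the top side of its cell, according to its color.
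Next draw an independent invariant spanning tree of the grid, for instance the uniform spanning tree \cite{pemantle}.
Finally draw each unused horizontal side from its left end as far as the last tooth that meets it.
The teeth are almost surely disjoint, so the result is an invariant tree-network.

Each tooth has length at most $(w+b)/2$.
So if the ends of a link are attached to the same side, their route has length at most $w+b+r=t$.
Since $(w-b)/2\ge r$, this fails only for links that cross a vertical grid line and for bichromatic links within a cell.
Hence $\lambda\le\tau_0/a+\Ex\Phi(a,b)/(aw)$. Letting $a\to\infty$,
\begin{equation}\label{comb}
p_r(t)\le\frac{2}{\pi r^2}\cdot\frac{\tau_b(r)}{t-b-r},\qquad t\ge2b+3r.
\end{equation}

Letting $t\to\infty$ and then $b\to\infty$ gives $\limsup_t t\,p_r(t)\le r\beta(r)$, the upper bound in (a).
Taking $b=t/4$ and using Lemma \ref{L:crit} gives the upper bound in (b).
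For (c), note that $\Phi(a,b)$ is at most the number of links that cross $[0,a]\times\{0\}$ and whose component reaches height $b$.
For $r<r_c$ the diameter of the component of a typical link has an exponential tail \cite[Chapter 3]{MR}.
So $\tau_b\le Ce^{-cb}$, and we again take $b=t/4$.

\paragraph{Lower bounds of the right order.}
Let $q$ be a square of side $t+r$.
By Lemma \ref{L:wind}, every ring of $q$ contains a long link. So in every invariant tree-network
\[ 9(t+r)^2\lambda\ge\Ex(\text{largest number of vertex-disjoint rings of }q). \]
With Lemma \ref{L:rings} this completes (b) and (c).
For $r>r_c$ it gives $p_r(t)\ge c/t$ for large $t$, and comparison with (\ref{comb}) shows that $\tau(r)>0$.

\paragraph{The sharp lower bound.}
By (\ref{lambda}), the following lemma completes (a).

\begin{Lemma}\label{L:key}
Let $r>r_c$ and let $\eps>0$ be small. For $t\ge t_0(r,\eps)$, every invariant tree-network has $\lambda\ge(1-C\eps)\tau/t$.
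\end{Lemma}
\begin{proof}
We may assume $\lambda\le\tau/t$. We use three scales,
\[ \ell=\eps^5t,\qquad h=\eps^2t,\qquad L=\eps t. \]
All estimates below hold for $t\ge t_0(r,\eps)$, uniformly over networks and over positions in the plane.

\smallskip\noindent{\em Step 1: good squares.}
Fix a grid of squares of side $\ell$.
Call a ring {\em clean} if none of its vertices is an end of a long link.
Call a square {\em good} if it has a clean ring, and {\em bad} otherwise.
Choose one clean ring for each good square.
If a bad square $q$ has $c\ell$ vertex-disjoint rings, then $3q$ contains at least $c\ell$ ends of long links.
The mean number of such ends is $18\lambda\ell^2$.
So Lemma \ref{L:rings}(a) and Markov's inequality give
\begin{equation}\label{bad}
\Pr(q\text{ is bad})\le C\lambda\ell+o(1)\le C\eps^5.
\end{equation}

\smallskip\noindent{\em Step 2: local components.}
For $z\in L\Ints^2$ let $W_z=z+[-2L,2L]^2$, and let $H_z$ be the graph of short links on $\Pi\cap W_z$.
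While $z$ is fixed we consider only squares $q$ with $3q\subset W_z$.
The {\em territory} $\bar K$ of a component $K$ of $H_z$ is the union of the good squares whose chosen ring lies in $K$.

By (R1), a path of $H_z$ that meets a clean ring lies in the same component as the ring. This has two consequences.
\begin{enumerate}
\item[(i)] Touching good squares belong to the same territory.
\item[(ii)] No component of $H_z$ has vertices in two different territories.
\end{enumerate}
Indeed (i) follows from (R2).
For (ii), a path between two distinct good squares that do not touch must meet the rings of both.

For a vertex $y$ of $H_z$, put $\sigma_K(y)=1$ if the component of $y$ has a vertex in $\bar K$, and $\sigma_K(y)=0$ otherwise.
Then $\sigma_K$ changes only across long links. By (ii), it agrees with the indicator of $\bar K$ at every vertex in a good square.

\smallskip\noindent{\em Step 3: the local majority.}
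Fix a smooth probability density $\psi$ supported in the unit disc.
For $x\in z+[-L,L]^2$ define
\[
f_x(y)=h^{-2}\psi\Big(\frac{y-x}{h}\Big),\qquad
m_K(x)=\int_{\bar K}f_x,\qquad
u_z(x)=\max_K\,(2m_K(x)-1)^+,
\]
with an empty maximum equal to $0$.
Since $\sum_Km_K\le1$, we have $1-u_z\le2(1-\sum_Km_K^2)$.
Now $\sum_Km_K^2$ is the chance that two independent points with density $f_x$ fall in the same territory.
By (i) they do so if the segment between them meets only good squares.
That segment meets $O(h/\ell)$ squares, so (\ref{bad}) gives
\begin{equation}\label{near1}
\Ex(1-u_z(x))\le C\eps^2.
\end{equation}

\smallskip\noindent{\em Step 4: the gradient.}
Choose a finite set $\Theta$ of unit vectors such that $\max_{\theta\in\Theta}\theta\cdot v\ge(1-\eps)|v|$ for all $v$.
Fix $x$, $K$ and $\theta\in\Theta$, and write $f=f_x$ and $\sigma=\sigma_K$.
Let $\phi$ be the flow of Lemma \ref{L:flow}, with current $J^\theta$.
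Because $\phi$ has no divergence, the sum over links of $\phi(y,y')\,[\sigma(y')f(y')-\sigma(y)f(y)]$ vanishes.
This rearranges to
\begin{multline}\label{parts}
\frac12\sum_y\sigma(y)\sum_{y'}\phi(y,y')\,[f(y')-f(y)]\\
=-\sum_{\{y,y'\}}\phi(y,y')\,[\sigma(y')-\sigma(y)]\,\frac{f(y)+f(y')}2.
\end{multline}
Only long links contribute on the right. So its absolute value is at most
\[ g:=\sum_{\{y,y'\}\text{ long}}\frac{f(y)+f(y')}2,\qquad\text{and}\qquad\Ex g=\lambda. \]

Let $\mathcal Q$ be the set of squares within distance $h+r$ of $x$. It has $O(h^2/\ell^2)$ elements, and no other square contributes on the left.
For $q\in\mathcal Q$ put
\[ v_q=\ell^{-2}\int_q\nabla f,\qquad\Delta_q=\sum_{y\in\Pi\cap q}\deg(y),\qquad J_q^\theta=\sum_{y\in\Pi\cap q}J^\theta(y). \]
Then $|v_q|\le Ch^{-3}$. By Taylor's theorem, the points $y\in q$ contribute
\[ v_q\cdot\sum_{y\in\Pi\cap q}\sigma(y)J^\theta(y)+O(\ell h^{-4}\Delta_q) \]
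to the left side of (\ref{parts}).
The sum here equals $J_q^\theta$ if $q\subset\bar K$, vanishes for the other good squares, and is $O(\Delta_q)$ for bad squares.
On the other hand,
\[ -\tau\,\theta\cdot\nabla m_K(x)=\sum_{q\in\mathcal Q,\ q\subset\bar K}v_q\cdot\tau\ell^2\theta. \]
Comparing the two expressions gives $\tau|\theta\cdot\nabla m_K(x)|\le g+Z$, where
\[
Z=\frac{C}{h^3}\sum_{q\in\mathcal Q}\Big(\frac\ell h\,\Delta_q+\sum_{\theta\in\Theta}|J_q^\theta-\tau\ell^2\theta|+(\Delta_q+\ell^2)1_{\{q\text{ bad}\}}\Big).
\]
Neither $g$ nor $Z$ depends on $K$ or on the direction.
Use Lemma \ref{L:flow}, the bound (\ref{bad}), and the convergence $\Delta_q/\ell^2\to\pi r^2$ in $L^1$, to get
\[ \Ex Z\le\frac Ch\Big(\frac\ell h+\eps^5+o(1)\Big)\le\frac{C\eps}t. \]
Since $|\nabla u_z|\le2\max_K|\nabla m_K|$ almost everywhere and $\lambda\le\tau/t$, we conclude that for almost every $x$
\begin{equation}\label{grad}
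\Ex|\nabla u_z(x)|\le\frac{2(\lambda+\Ex Z)}{(1-\eps)\tau}\le\frac{2\lambda}\tau+\frac{C\eps}t.
\end{equation}

\smallskip\noindent{\em Step 5: patching.}
The functions $\chi_z(x)=\prod_{i=1,2}(1-|x_i-z_i|/L)^+$ form a partition of unity.
Put $u=\sum_z\chi_zu_z$. This is a Lipschitz function with values in $[0,1]$, and
\[ \nabla u=\sum_z\chi_z\nabla u_z+\sum_z(u_z-1)\nabla\chi_z. \]
By (\ref{near1}) and (\ref{grad}), for almost every $x$,
\begin{equation}\label{ubounds}
\Ex u(x)\ge1-C\eps^2,\qquad\Ex|\nabla u(x)|\le\frac{2\lambda}\tau+\frac{C\eps}t.
\end{equation}

Let $\gamma$ be a Jordan curve in $\{u>0\}$.
By compactness we can divide it into cyclically ordered arcs $\gamma_i$, and choose points $z_i$ and components $K_i$ of $H_{z_i}$, so that $\chi_{z_i}>0$ and $m_{K_i}>1/2$ on $\gamma_i$.
At the common end of $\gamma_i$ and $\gamma_{i+1}$, the territories $\bar K_i$ and $\bar K_{i+1}$ both have mass greater than $1/2$.
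So they share a good square, and $K_i$ and $K_{i+1}$ share the vertices of its ring.

Joining successive shared vertices inside the $K_i$ produces a closed walk of short links.
Its $i$th piece lies in $W_{z_i}$, as does $\gamma_i$.
So with matching parametrizations the walk is always less than $6L$ from $\gamma$.
If $\gamma$ enclosed a disc of radius
\[ R=(t+r)/2+6L, \]
the walk would wind once about the center, at distance more than $(t+r)/2$.
Lemma \ref{L:wind} forbids this.

Thus Lemma \ref{L:cheeger} applies to $u$.
Take expectations, divide by $n^2$, let $n\to\infty$ and use (\ref{ubounds}):
\[ 1-C\eps^2\le\Big(\frac{t+r}2+6\eps t\Big)\Big(\frac{2\lambda}\tau+\frac{C\eps}t\Big). \]
This gives $\lambda\ge(1-C\eps)\tau/t$.
\end{proof}

\paragraph{Completing the proof of Theorem \ref{T:main}.}
It remains to prove (d). Let $r'<r$, and take any invariant tree-network.
Retain each Poisson point independently with probability $(r'/r)^2$, keep the subtree spanned by the retained points, and scale the plane by $r'/r$.
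This gives an invariant tree-network over a rate-$1$ Poisson process, in which $D_{r'}/r'$ has the law of the original $D_r/r$.
Hence $p_{r'}(sr')\le p_r(sr)$.

By (a), it follows that $\beta$ is non-decreasing on $(r_c,\infty)$. It vanishes on $(0,r_c]$ by Lemma \ref{L:crit}, and its limit is $4/(3\pi)$ by Lemma \ref{L:dense}.
Finally, for $r\ge r'$ and $s\ge3$, inequality (\ref{comb}) with $b=0$ gives
\[ s\,p_{r'}(sr')\le s\,p_r(sr)\le\frac4{3\pi}\cdot\frac s{s-1}. \]
Let $s\to\infty$ and then $r'\to\infty$. \qed

\subsection{Proof of Theorem \ref{T:mean}}\label{sec:single}
Let $r_0>r_c$. By Theorem \ref{T:main}(a) and monotonicity in $t$, we have $\inf_{s\ge1}s\,p_{r_0}(sr_0)>0$.
Theorem \ref{T:main}(d) now gives the first assertion.
In any network $r^2\Pr(D_r>t)$ is non-decreasing in $r$, by (\ref{lambda}).
So the last assertion will follow once we construct the network for $r=r_c$.
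We start with a hierarchical tree, similar to the grid tree in \cite{AKPW}, and replace its straight boundaries by minimal cuts inside thin corridors.

\paragraph{The base tree.}
Independently of $\Pi$, place a unit grid by a uniformly random isometry. Its squares have {\em level} $0$.
Obtain the level-$k$ squares, of side $3^k$, by grouping the level-$(k-1)$ squares into $3\times3$ blocks, choosing uniformly among the nine ways.
Almost surely any two points lie in a common square.

In each square of level $k\ge1$, join the centers of its nine subsquares by three vertical segments and the middle horizontal segment.
Let $U$ be the union of all these segments.
By induction, the segments from a square and its descendants form a tree on the centers of its unit squares, and this tree contains the whole middle row and middle column.
Indeed, each stage adds just eight unit edges to nine such trees.
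It follows that $U$ is a tree, and that for each level-$k$ square $Q$:
\begin{itemize}
\item $U\cap Q$ is connected, and its points are within route length $3^k$ of the center of $Q$;
\item $U$ leaves $Q$ only at midpoints of sides, and contains the straight segment from the center to each such exit.
\end{itemize}

\paragraph{Corridors and tiles.}
The {\em rank} of a grid line is the largest $k$ such that it belongs to the level-$k$ grid.
Write $j=j(k)=\lfloor k/3\rfloor$.
Fix $k_0$ so large that $b=3^{j(k_0)}$ exceeds $2r$ and is large enough for Lemma \ref{L:crit}.

For a line of rank $k\ge k_0$, a {\em domino} is a pair of level-$j$ squares that face each other across the line.
The union of these dominoes is the {\em corridor} of the line.
The corridors of rank $k$ cover a fraction $O(3^{-2k/3})$ of each level-$k$ square.
{\em Discard} a domino of rank $k$ if it overlaps the corridor of another line of rank $k'\ge k$, and {\em keep} it otherwise.
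Kept dominoes do not overlap one another. We claim that
\begin{equation}\label{discard}
\Pr(\text{the origin is in a discarded domino of rank }k)=O(3^{-4k/3}).
\end{equation}
At least one square of a discarded domino lies wholly in the other corridor. So it suffices to bound the density of the overlaps.
For perpendicular lines of ranks $k$ and $k'$, this density is $O(3^{-2k/3}3^{-2k'/3})$.
Parallel lines of these ranks are at least $3^k$ apart, so their corridors overlap only if $j(k')\ge k$.
In that case the wider corridor is a union of level-$k$ squares, and the same bound holds.
Summing over $k'\ge k$ proves (\ref{discard}).

The {\em tiles} are the squares of the kept dominoes, together with the unit squares not covered by them.
Inside each tile, erase all of $U$ except the center and the segments from the center to the exits.
What remains is a subtree of $U$ that contains the center of every tile.

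\paragraph{Attaching the Poisson points.}
Divide each line of rank $k\ge k_0$ into {\em stretches}, namely the sides of level-$k$ squares.
The dominoes at both ends of a stretch are discarded.
For each stretch take a minimal coloring for the $3^k\times3^j$ rectangle centered on it.

Suppose the stretch is horizontal; the vertical case is symmetric.
Assign each Poisson point in one of its kept dominoes to the lower or upper tile of that domino, according to its color.
Join the point by a vertical tooth to the horizontal midline of its assigned tile, and draw that midline from the tooth to the center.
A point is assigned to the opposite tile only if it lies between the two midlines, so no tooth crosses a midline.
Points in unit tiles are attached in the same way to their own tile.
The teeth are almost surely disjoint, so we have an invariant tree-network.

\paragraph{Route lengths.}
If both ends of a link are assigned to tiles inside one level-$n$ square, their route has length at most $5\cdot3^n$.
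So for $n\ge k_0$, a link with a longer route is of one of two kinds.

In the first kind, an end lies in a tile of level greater than $n$, and hence in a corridor of rank greater than $3n$.
The grids are independent of $\Pi$, so these links have intensity $O(3^{-2n})$.

In the second kind, the assigned tiles have level at most $n$ and lie on opposite sides of a line $\Lambda$ of some rank $k\ge n$.
An end and its assigned tile are then on the same side of $\Lambda$, unless the end lies in a kept domino of $\Lambda$ and within $3^j/2$ of $\Lambda$.
As $r<3^j/2$, both ends lie in the corridor of $\Lambda$.
Either one end is in a discarded domino of $\Lambda$, or both are in kept dominoes of a single stretch and have different colors.
By (\ref{discard}) and Lemma \ref{L:crit}, the intensity of such links, for given $k$, is at most
\[ C3^{-4k/3}+2\cdot3^{-2k}\,\Ex\Phi(3^k,3^j)\le C3^{-4k/3}. \]

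Summing over $k\ge n$ gives $\Pr(D_{r_c}>5\cdot3^n)\le C3^{-4n/3}$, as required. \qed

\section{Remarks}\label{sec:rem}

\subsection{The square lattice}
On $\Ints^2$ planar duality is available, and combs are optimal at every scale, with no error term.
This improves the constant $1/8$ of \cite{BLPS} to $1/2$.
Let $D$ be the route length between neighbors, which is always odd.

\begin{Proposition}
For each odd $i\ge1$, the infimum of $\Pr(D>i)$ over automorphism-invariant spanning trees of $\Ints^2$ is $1/(2i)$.
\end{Proposition}
\begin{proof}
The boundary of a face $f$ is the sum modulo $2$ of the fundamental cycles of its non-tree edges.
So we can choose, equivariantly under translations, such an edge $e(f)$ whose cycle encloses $f$.
The map $e$ is injective. Let $f^+$ be the face across $e(f)$.
The dual path $f,f^+,f^{++},\ldots$ is self-avoiding, since a dual circuit would disconnect the tree.

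Write $i=2n+1$, and let $g$ be the last face of this path within $\ell^1$-distance $n$ of $f$.
The dual path from $f$ to $g$ does not cross the cycle of $e(g)$, so this cycle encloses both faces.
They are at distance exactly $n$, so the cycle has length at least $2n+4$. Hence the route between the ends of $e(g)$ is longer than $i$.
For a given $g$, exactly $2n+1$ faces are at distance $n$ from $g$ and $n+1$ from $g^+$.
By mass transport, there are at least $1/i$ edges per face whose route is longer than $i$.
There are two edges per face, so $\Pr(D>i)\ge1/(2i)$.

Conversely, partition the vertices invariantly into blocks with $a$ columns and $i$ rows.
In each block draw the middle row and all the columns, and join the blocks along an invariant spanning tree.
Then $\Pr(D>i)\le\frac1{2i}+\frac1{2a}$. Let $a\to\infty$.
\end{proof}

\subsection{Weaker hypotheses}
Our lower bounds use only translation invariance of the network.
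They also hold if edges may cross without forming a junction, since Lemma \ref{L:wind} needs only an abstract tree mapped into the plane.
Our constructions are isometry-invariant and have no crossings.
So Theorems \ref{T:main} and \ref{T:mean} are unchanged for these larger classes of networks.

\subsection{Remaining questions}
The base tree of section \ref{sec:single}, with all tiles of level $0$, satisfies $\Pr(D_r>5\cdot3^n)\le2r3^{-n}$ for all $r$ and $n$.
So one network attains the order $r/t$ on all scales.
We have not found the least value of $\limsup_t t\Pr(D_r>t)$ for a single network.

At $r_c$, the best tail exponent for a single network lies between $4/3$ and $2$, by Theorems \ref{T:main}(b) and \ref{T:mean}. We expect it to be $2$, but have not proved this.

Finally, our results concern pairs at distance at most $r$, as Theorem \ref{T:old} does.
We do not treat the separate question in \cite{aldous} about pairs at distance exactly $r$.

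\end{document}
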